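\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\forb}{\operatorname{forb}}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}

\title[Counting hypergraphs without a linear cycle]{A short proof of the counting theorem for hypergraphs without a linear cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_k^{(r)}$ denote the $r$-uniform linear cycle of length $k$. Answering a question of Balogh, Narayanan and Skokan, a recent theorem of Balogh, Garcia and Methuku states that for all $r,k\ge3$ there are $2^{(1+o(1))\ex_r(n,C_k^{(r)})}$ $r$-graphs on $n$ labelled vertices with no copy of $C_k^{(r)}$.

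We give a short proof of this theorem that uses no supersaturation. The only results it quotes are the sunflower lemma and, for $r=k=3$, the Ruzsa--Szemer\'edi theorem. For $r\ge4$ we show directly that there are only $2^{O(n^2\log n)}$ maximal $C_k^{(r)}$-free $r$-graphs. For $r=3$ we use an elementary container lemma that reduces counting to finding a single rainbow cycle. Unless $r=k=3$, the proof also gives a power saving in the error term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The \emph{linear cycle} $C_k^{(r)}$ is the $r$-graph obtained from a graph cycle of length $k$ by adding $r-2$ new vertices to each edge, with no new vertex used twice. We write $\ex_r(n,F)$ for the largest size of an $F$-free $r$-graph on $[n]=\{1,\dots,n\}$, and $\forb_r(n,F)$ for the number of $F$-free $r$-graphs on $[n]$. Throughout, $r,k\ge3$ are fixed and
\[
 \ell:=\left\lfloor\frac{k-1}2\right\rfloor .
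\]
A set of $\ell$ vertices meets at most $2\ell<k$ hyperedges of $C_k^{(r)}$. The $r$-sets meeting a fixed $\ell$-set therefore form a $C_k^{(r)}$-free $r$-graph. Since being $C_k^{(r)}$-free passes to subhypergraphs,
\begin{equation}\label{eq:lower}
 \log_2\forb_r(n,C_k^{(r)})\ \ge\ \ex_r(n,C_k^{(r)})\ \ge\ \ell\binom n{r-1}-O(n^{r-2}).
\end{equation}
The second inequality is asymptotically tight, by work of Frankl and F\"uredi~\cite{FF}, F\"uredi and Jiang~\cite{FJ}, and Kostochka, Mubayi and Verstra\"ete~\cite{KMV}. We will not need this fact.

The first inequality was shown to be tight up to a constant factor by Mubayi and Wang~\cite{MW} for $r=3$ and even $k$, and by Balogh, Narayanan and Skokan~\cite{BNS} in general; see also~\cite{FMS}. For graphs, Morris and Saxton~\cite{MS} showed that a constant factor is really lost when $k=6$. This led to the following question.

\begin{question}[Balogh, Narayanan and Skokan~\cite{BNS}]\label{q}
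Is the first inequality in~\eqref{eq:lower} asymptotically tight whenever $r,k\ge3$?
\end{question}

Jiang and Longbrake~\cite{JL} gave a positive answer for $r\ge5$ by the delta-system method. The full answer came soon afterwards.

\begin{theorem}[Balogh, Garcia and Methuku~\cite{BGM}]\label{thm:main}
For all integers $r,k\ge3$,
\[
 \forb_r(n,C_k^{(r)})=2^{(1+o(1))\ex_r(n,C_k^{(r)})}.
\]
\end{theorem}

To our knowledge, \cite{BGM} contains the only earlier proof that covers all $r$ and $k$. For $(r,k)\ne(3,3)$, it starts from the containers of~\cite{BNS} and refines them repeatedly with the hypergraph container lemma~\cite{BMS,ST}. This requires four balanced supersaturation lemmas, which draw on graph regularity and on extension lemmas from~\cite{KMV}. For $(r,k)=(3,3)$, it combines a digraph encoding with theorems of Ruzsa and Szemer\'edi~\cite{RS}, Frankl and F\"uredi~\cite{FF}, Brown and Harary~\cite{BH}, and Falgas-Ravry, O'Connell and Uzzell~\cite{FOU}.

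\subsection{Main result}
We give a short proof of Theorem~\ref{thm:main} in the following form, which is stronger when $(r,k)\ne(3,3)$.

\begin{theorem}\label{thm:quant}
Let $r,k\ge3$ be integers.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=3pt]
\item If $r\ge4$, then $\log_2\forb_r(n,C_k^{(r)})\le\ex_r(n,C_k^{(r)})+O(n^2\log n)$.
\item If $k\ge4$, then $\log_2\forb_3(n,C_k^{(3)})\le\ell\binom n2+O(n^{2-\eta})$ for some $\eta=\eta(k)>0$.
\item $\log_2\forb_3(n,C_3^{(3)})\le\binom n2+o(n^2)$.
\end{enumerate}
\end{theorem}

Part~(a) quotes only the sunflower lemma, part~(b) quotes nothing, and part~(c) quotes only the Ruzsa--Szemer\'edi theorem. The main savings come from Proposition~\ref{prop:maximal}, which settles all $r\ge4$ in two paragraphs, and from Lemma~\ref{lem:container}, which removes the need for supersaturation when $r=3$. The ideas taken from earlier work are credited in Section~\ref{sec:overview} and where they are used.

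\subsection{Organization of the paper}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:tools} sets up the tools. In Section~\ref{sec:cycles} we find the rainbow cycle needed for part~(b). Parts~(a) and~(b) are proved in Section~\ref{sec:enum}, and part~(c) in Section~\ref{sec:triangle}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and close with a remark in Section~\ref{sec:remarks}.

\subsection{Notation}
Hypergraphs, graphs and digraphs are identified with their sets of hyperedges, edges and arcs. Digraphs have no loops, but may contain both $x\to y$ and $y\to x$. We abbreviate $\{x,y,z\}$ to $xyz$. In a $3$-graph $J$, the \emph{codegree} $d_J(xy)$ counts the hyperedges containing $xy$. The \emph{shadow} $\partial J$ is the set of pairs of positive codegree, and $J$ is \emph{linear} if all codegrees are at most $1$. Implicit constants depend only on the fixed parameters, and $n$ is always large. We write $\binom N{\le x}=\sum_{i\le x}\binom Ni$ and recall that
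\begin{equation}\label{eq:binom}
 \binom N{\le\varepsilon N}\le(\mathrm e/\varepsilon)^{\varepsilon N}\qquad(0<\varepsilon\le1).
\end{equation}

\section{Proof overview}\label{sec:overview}

\subsection{Uniformity at least four}
A hyperedge of a linear cycle meets the rest of the cycle in just two vertices. Given a $C_k^{(r)}$-free $r$-graph $H$, we record for each pair of vertices a bounded number of hyperedges that can stand in for all hyperedges through that pair. The record takes $O(n^2\log n)$ bits, which is negligible for $r\ge4$, and it determines a $C_k^{(r)}$-free $r$-graph containing $H$. Exchanging a hyperedge for another member of a sunflower is the basic step of the delta-system method~\cite{DEF}, and the recorded families are representative families in the sense of Monien~\cite{Mon}.

\subsection{Longer cycles in uniformity three}
A $3$-graph with more than $\ell\binom n2$ hyperedges has a hyperedge whose three pairs each lie in $\ell$ further hyperedges. We call this small configuration a list. We show that among any $n^{2-c}$ lists with no hyperedge in common there is a \emph{rainbow} copy of $C_k^{(3)}$, that is, one whose hyperedges come from different lists. Following Kostochka, Mubayi and Verstra\"ete~\cite{KMV}, we build it by extending the edges of a complete bipartite graph in the shadow. As in~\cite{KMV,BGM}, one case for odd $k$ is handled by exchanging a hyperedge of an even cycle for two.

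Lemma~\ref{lem:container} turns this existence statement into the count. Its proof uses fingerprints, as in~\cite{KW,BMS,ST}. The closest arguments we know are the hard-core container lemma of Campos and Samotij~\cite{CS} and the argument of Alon, Hanneke, Holzman and Moran~\cite{AHHM} that uses the number of shattered sets as a potential.

\subsection{Linear triangles in uniformity three}
Here we keep the digraph encoding of~\cite[Section~7]{BGM} and reprove the properties we need. We add one step: deleting some redundant arcs destroys all directed triangles. The resulting digraphs can then be counted by Lemma~\ref{lem:container}, so no multicolour entropy argument is needed.

\section{Tools}\label{sec:tools}

\subsection{External and elementary tools}
A \emph{sunflower} is a family of distinct sets in which all pairwise intersections are equal.

\begin{theorem}[Erd\H os--Rado~\cite{ER60}]\label{thm:sunflower}
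Every $r$-graph with more than $r!\,s^r$ hyperedges contains a sunflower with $s+1$ members.
\end{theorem}

\begin{theorem}[Ruzsa--Szemer\'edi~\cite{RS}]\label{thm:RS}
A linear $C_3^{(3)}$-free $3$-graph on $n$ vertices has $o(n^2)$ hyperedges.
\end{theorem}

The next three facts are standard.

\begin{lemma}\label{lem:easy}
Let $J$ be a $3$-graph on $[n]$ and let $q$ be a positive integer.
\begin{enumerate}[label=\textnormal{(A\arabic*)},itemsep=3pt]
\item\label{A1} If each hyperedge contains a pair of codegree at most $q$, then $|J|\le q\binom n2$.
\item\label{A2} If all codegrees are at most $q$, then $J$ is a union of $3q$ linear $3$-graphs.
\item\label{A3} If $J\ne\emptyset$ and each pair in $\partial J$ has codegree at least $2k$, then $J$ contains $C_k^{(3)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{A1}, count the hyperedges through the pairs of codegree at most $q$. For~\ref{A2}, each hyperedge shares a pair with fewer than $3q$ others, so colour greedily. For~\ref{A3}, greedily choose distinct vertices $v_1,\dots,v_k$ with $v_1v_{i-1}v_i\in J$ for $3\le i\le k$. They form a $k$-cycle in $\partial J$, whose edges can be extended by new vertices one at a time.
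\end{proof}

\subsection{Container tools}
Let $E$ be a finite set, and let $\FF$ be a nonempty family of subsets of $E$ that is closed under taking subsets. Suppose that some nonempty subsets of $E$, each of size at most $h$, are designated as \emph{lists}. Lists are allowed to belong to $\FF$. A \emph{packing} is a set of pairwise disjoint lists, possibly empty. A \emph{transversal} of a packing consists of one element from each of its lists. A packing is \emph{free} if all its transversals belong to $\FF$.

\begin{lemma}\label{lem:container}
Suppose that there are at most $2^b$ free packings, and that every subset of $E$ containing no list has at most $m$ elements. Then
\[
 |\FF|\le\binom{|E|}{\le2hb}\,2^{\,m+4h^2b}.
\]
\end{lemma}

\begin{proof}
For $S\subseteq E$, let $\PP(S)$ be the set of packings such that $S\cup T\in\FF$ for every transversal $T$. Thus $\PP(\emptyset)$ is the set of free packings, $\PP(S)$ shrinks as $S$ grows, and $\PP(S)$ contains the empty packing if $S\in\FF$. For $S\in\FF$, put
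\[
 G(S):=\Bigl\{e\in E:\ |\PP(S\cup\{e\})|\ge\bigl(1-\tfrac1{2h}\bigr)|\PP(S)|\Bigr\}.
\]
Given $H\in\FF$, start with $S=\emptyset$, and add an element of $H\setminus G(S)$ to $S$ for as long as there is one. At the end $H\subseteq G(S)$ and
\[
 1\le|\PP(S)|\le\bigl(1-\tfrac1{2h}\bigr)^{|S|}2^b,
\]
so $|S|\le2hb$. It therefore suffices to prove that $|G(S)|\le m+4h^2b$ for every $S\in\FF$.

Say that a packing \emph{meets} a set if one of its lists does. Let $L\subseteq G(S)$ be a list. Since $|L|\le h$, at least half of the packings $\BB\in\PP(S)$ lie in $\PP(S\cup\{e\})$ for all $e\in L$. For each such $\BB$, either $\BB$ meets $L$, or $\BB\cup\{L\}$ is a member of $\PP(S)$ that meets $L$. No packing arises more than twice in this way. Hence at least a quarter of the members of $\PP(S)$ meet $L$.

Now take a maximal collection $L_1,\dots,L_j$ of disjoint lists inside $G(S)$. A member of $\PP(S)$ has at most $b$ lists, because all its subsets are free packings. It thus meets at most $hb$ of the sets $L_i$, and double counting gives $j/4\le hb$. Removing $L_1,\dots,L_j$ from $G(S)$ leaves a set containing no list, so $|G(S)|\le m+hj\le m+4h^2b$.
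\end{proof}

\subsection{Tools for dense sets of pairs}
The following lemma is a weak density form of the canonical Ramsey theorem of Erd\H os and Rado~\cite{ER50}. For disjoint sets $X$ and $Y$, we view $X\times Y$ as a complete bipartite graph.

\begin{lemma}\label{lem:grid}
For all integers $s,t\ge2$ there is $\gamma\in(0,1)$ such that the following holds for large $n$. Let $I\subseteq[n]^2$ with $|I|\ge n^{2-\gamma}$, and let $z_0,\dots,z_t\colon I\to[n]$ satisfy $z_i(x,y)\notin\{x,y\}$. Then there are disjoint $s$-sets $X,Y$ with $X\times Y\subseteq I$ such that, on $X\times Y$, each $z_i$ takes no value in $X\cup Y$ and is either constant or \emph{scattered}, meaning that
\[
 z_i(f)\ne z_j(g)\quad\text{for all $0\le j\le t$ and all vertex-disjoint $f,g\in X\times Y$.}
\]
\end{lemma}

\begin{proof}
Put $\gamma_a:=(2s^2)^{a-t-2}$ and $\gamma:=\gamma_0$. Choose a maximal set $A\subseteq\{0,\dots,t\}$ such that the functions $z_i$ with $i\in A$ are all constant on some $I'\subseteq I$ of size at least $n^{2-\gamma_{|A|}}$. The empty set qualifies, so $A$ exists. Let $\delta:=n^{-\gamma_{|A|}}$, and note that $\delta^{2s^2}=n^{-\gamma_{|A|+1}}\ge1/n$. By maximality, if $i\notin A$ then $z_i$ takes each value at most $\delta^{2s^2}n^2$ times on $I'$.

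Pick $x_1,\dots,x_s,y_1,\dots,y_s\in[n]$ independently and uniformly. Since $|I'|\ge\delta n^2$, two applications of Jensen's inequality show that all pairs $(x_u,y_v)$ lie in $I'$ with probability at least $\delta^{s^2}$. Consider the following bad events, in which the functions $z_i$ are evaluated only on pairs that lie in $I'$.
\begin{itemize}[itemsep=2pt]
\item Two of the $2s$ vertices coincide, or some $z_i(x_u,y_v)$ equals one of the other $2s-2$ vertices. This has probability $O(1/n)$.
\item We have $z_i(x_u,y_v)=z_j(x_{u'},y_{v'})$ for some $i\notin A$, some $j$, and some $u\ne u'$, $v\ne v'$. Conditioning on $(x_{u'},y_{v'})$ shows that this has probability $O(\delta^{2s^2})$.
\end{itemize}
The total is $O(\delta^{2s^2})=o(\delta^{s^2})$. So in some outcome all pairs lie in $I'$ and no bad event occurs. Take $X=\{x_1,\dots,x_s\}$ and $Y=\{y_1,\dots,y_s\}$.
\end{proof}

\section{Constructing cycles from lists}\label{sec:cycles}

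In this section $k\ge4$, and all hypergraphs are $3$-graphs on $[n]$.

\subsection{Hyperedges containing a pair of large codegree}
We begin with a weak form of a theorem of Collier-Cartaino, Graber and Jiang~\cite{CGJ}. We include a proof, which uses the familiar device of closing a path through the neighbourhood of one vertex (compare~\cite{GSW}).

\begin{lemma}\label{lem:linear}
A linear $C_k^{(3)}$-free $3$-graph has $O(n^{3/2})$ hyperedges.
\end{lemma}

\begin{proof}
Let $\mu:=\lceil4\sqrt{kn}\rceil$ and suppose that there are at least $\mu n$ hyperedges. Pass to a subhypergraph of minimum degree at least $\mu$ and fix one of its vertices $v$. Let $A$ be the set of vertices $z$ lying in a hyperedge $vzz^*$. By linearity, $z^*$ is determined by $z$, and $|A|\ge2\mu$. At least $2\mu(\mu-1)/3\ge6kn$ hyperedges meet $A$ and avoid $v$. Write each of them as $f\cup\{z_f\}$ with $z_f\in A$. By linearity the pairs $f$ are distinct and $z_f^*\notin f$.

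The graph formed by the pairs $f$ has a subgraph of minimum degree at least $6k$. In it, greedily build a path $f_1,\dots,f_{k-2}$ such that the vertices of the path and the vertices $z_{f_i},z_{f_i}^*$ are all distinct. This is possible because fewer than $3k$ vertices are ever used, and by linearity each used vertex $u$ rules out at most two edges $f$ at the current end of the path: one whose hyperedge contains $u$ as a further vertex, and one with $z_f=u^*$. The hyperedges $f_i\cup\{z_{f_i}\}$, together with $vz_{f_1}z_{f_1}^*$ and $vz_{f_{k-2}}z_{f_{k-2}}^*$, form a copy of $C_k^{(3)}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bases}
Let $J$ be $C_k^{(3)}$-free. Then there are a set $I\subseteq[n]^2$ with $|I|\ge|J|/(3k)-O(n^{3/2})$ and distinct hyperedges $xyz\in J$, one for each $(x,y)\in I$, such that $d_J(xz)\ge3k$.
\end{lemma}

\begin{proof}
While the current $3$-graph has a hyperedge $xyz$ with $d(xz)\ge3k>d(xy)$, delete this hyperedge and label it $(x,y)$. Each label is used fewer than $3k$ times. When the process stops, the three codegrees in any remaining hyperedge are either all at least $3k$ or all less than $3k$. Hyperedges of different kinds share no pair, so by~\ref{A3} there are none of the first kind. By~\ref{A2} and Lemma~\ref{lem:linear}, there are $O(n^{3/2})$ of the second kind. Let $I$ be the set of labels used, and keep one deleted hyperedge for each label.
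\end{proof}

\subsection{Rainbow cycles}
In this subsection a \emph{list} consists of a triple, called its \emph{root}, together with $\ell$ further triples through each of the three pairs of the root. If a list has several possible roots, we fix one. As before, a packing is a set of lists no two of which share a triple.

\begin{lemma}\label{lem:rainbow}
There is $c=c(k)>0$ such that, for large $n$, every packing of at least $n^{2-c}$ lists has a transversal containing $C_k^{(3)}$.
\end{lemma}

\begin{proof}
Let $t:=\ell+1=\lceil k/2\rceil$ and $s:=2k$. Take $\gamma$ from Lemma~\ref{lem:grid} and put $c:=\gamma/2$. The set $J$ of roots is a transversal, so we may assume that it is $C_k^{(3)}$-free. Lemma~\ref{lem:bases} gives a set $I$ with $|I|\ge n^{2-\gamma}$ and distinct lists $L_f$ in the packing, one for each $f=(x,y)\in I$, such that $L_f$ has root $xyz_1(f)$ and $d_J(xz_1(f))\ge3k$. The list $L_f$ contains $t$ distinct triples
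\[
 xyz_1(f),\ \dots,\ xyz_t(f),
\]
and also a triple $yz_1(f)z_0(f)$ with $z_0(f)\ne x$.

Let $K=X\times Y$ be given by Lemma~\ref{lem:grid}. Call $z_1(f),\dots,z_t(f)$ the \emph{colours} of the edge $f\in K$. They lie outside $X\cup Y$, and choosing a colour for $f$ extends $f$ to a triple of $L_f$. We find a copy of $C_k^{(3)}$ that uses at most one triple from each list.

\smallskip
\noindent\textbf{Case 1:} \emph{At least one of $z_1,\dots,z_t$ is constant on $K$.}
\smallskip

Let $\alpha_1,\dots,\alpha_a$ be the values of $a$ of these constant functions, with $a$ as large as possible subject to $2a\le k$. Put $j:=k-2a$. Every edge of $K$ has $t-a=\lceil j/2\rceil$ colours other than $\alpha_1,\dots,\alpha_a$, which we call \emph{spare}.

We claim that $K$ has a path $Q$ with $j$ edges that can be given distinct spare colours. This is trivial for $j\le1$. If $j\ge2$, then by the choice of $a$ all spare colours come from scattered functions, so only consecutive edges can clash. For $j\ge3$ each edge has at least two spare colours, and we colour any path greedily. For $j=2$, colour a path with three edges. Its two end edges have different colours, so one of them differs in colour from the middle edge. This proves the claim.

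Let $u_0$ and $u_a$ be the ends of $Q$, which coincide if $j=0$, and choose new vertices $u_1,\dots,u_{a-1}$ of $K$. The $2a$ pairs $u_{i-1}\alpha_i$ and $u_i\alpha_i$, for $1\le i\le a$, close $Q$ into a graph cycle of length $k$. Extend the edges of $Q$ by their chosen colours. Extend each of the other pairs $u\alpha$ by a new neighbour $u'$ of $u$ in $K$; as $\alpha$ is a colour of the edge $uu'$, the triple $uu'\alpha$ lies in the list of that edge. There is room for these choices because $|X|=|Y|=2k$. We obtain a copy of $C_k^{(3)}$ whose triples come from the lists of $k$ different edges of $K$.

\smallskip
\noindent\textbf{Case 2:} \emph{All of $z_1,\dots,z_t$ are scattered.}
\smallskip

Now disjoint edges of $K$ have no colour in common. If $k$ is even, take a cycle in $K$ with edges $f_1,\dots,f_k$. Their colour sets have size $t\ge2$ and are not all equal, so we may assume that $f_1$ has a colour that $f_k$ lacks. Give this colour to $f_1$, and colour $f_2,\dots,f_k$ in turn, each differently from its predecessor. All $k$ colours are distinct, which gives the required cycle.

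If $k$ is odd, then $t\ge3$. Take a cycle in $K$ with edges $f_1,\dots,f_{k-1}$, and write $f_1=(x,y)$, $z=z_1(f_1)$ and $z'=z_0(f_1)$. Give the disjoint edges $f_2$ and $f_{k-1}$ colours outside $\{z,z'\}$. Then colour $f_3,\dots,f_{k-2}$ in turn, each differently from its coloured neighbours. These edges are disjoint from $f_1$, so their colours also avoid $z$ and $z'$. Adding the triple $yzz'\in L_{f_1}$, we obtain a linear path from $x$ to $z$ with $k-1$ triples from different lists and with $2k-1$ vertices. Since $d_J(xz)\ge3k$, some root $xzu$ belongs to none of these $k-1$ lists and has $u$ outside the path. This root completes the cycle.
\end{proof}

\section{Enumeration when \texorpdfstring{$(r,k)\ne(3,3)$}{(r,k) is not (3,3)}}\label{sec:enum}

\subsection{Uniformity at least four}
Theorem~\ref{thm:quant}(a) is immediate from the next proposition, since a $C_k^{(r)}$-free $r$-graph has at most $2^{\ex_r(n,C_k^{(r)})}$ subhypergraphs.

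\begin{proposition}\label{prop:maximal}
There is a family of $2^{O(n^2\log n)}$ $C_k^{(r)}$-free $r$-graphs on $[n]$ such that every $C_k^{(r)}$-free $r$-graph on $[n]$ is contained in one of them.
\end{proposition}

\begin{proof}
Let $H$ be $C_k^{(r)}$-free. For each pair $p\subseteq[n]$, let $S_p$ be a maximal family of hyperedges of $H$ through $p$ that contains no sunflower with $rk+1$ members. Theorem~\ref{thm:sunflower} gives $|S_p|=O(1)$, so there are $2^{O(n^2\log n)}$ possibilities for the system $(S_p)_p$. Let $G$ consist of the $r$-sets $e$ such that, for every pair $p\subseteq e$, either $e\in S_p$ or $e$ forms a sunflower together with $rk$ members of $S_p$. Then $G$ depends only on $(S_p)_p$, and $H\subseteq G$ by maximality.

Suppose that $G$ contains a copy $C$ of $C_k^{(r)}$, and choose $C$ to have as many hyperedges in $H$ as possible. Some $e\in C$ is not in $H$. Let $p$ be the pair of vertices that $e$ shares with the rest of $C$. As $e\notin S_p$, it forms a sunflower with some $e_1,\dots,e_{rk}\in S_p$. The sets $e_i\setminus e$ are pairwise disjoint and $C$ has fewer than $rk$ vertices, so some $e_i\setminus e$ contains no vertex of $C$. Since $p\subseteq e_i$, replacing $e$ by $e_i$ gives a copy of $C_k^{(r)}$ in $G$ with more hyperedges in $H$. This contradiction shows that $G$ is $C_k^{(r)}$-free.
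\end{proof}

\subsection{Longer cycles in uniformity three}

\begin{proof}[Proof of Theorem~\ref{thm:quant}(b)]
We apply Lemma~\ref{lem:container} with $E=\binom{[n]}3$, with $\FF$ the family of $C_k^{(3)}$-free $3$-graphs, and with the lists of Lemma~\ref{lem:rainbow}, so that $h=3\ell+1$. If a $3$-graph contains no list, then each of its hyperedges has a pair of codegree at most $\ell$. By~\ref{A1} we may take $m=\ell\binom n2$. There are $n^{O(1)}$ lists, and by Lemma~\ref{lem:rainbow} a free packing has fewer than $n^{2-c}$ of them. So we may take $b=O(n^{2-c}\log n)$, and
\[
 \log_2|\FF|\le m+O(b\log n)=\ell\binom n2+O(n^{2-c}\log^2n).
\]
This proves the bound with $\eta=c/2$.
\end{proof}

\section{Enumeration when \texorpdfstring{$(r,k)=(3,3)$}{(r,k)=(3,3)}}\label{sec:triangle}

\subsection{Counting digraphs without a directed triangle}
Both bounds in the next lemma are known. The first follows from~\cite{BH,FOU}, and the second is a standard consequence of Theorem~\ref{thm:RS}. We obtain them together from Lemma~\ref{lem:container}.

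\begin{lemma}\label{lem:digraphs}
On the vertex set $[n]$ there are at most $2^{\binom n2+o(n^2)}$ digraphs with no directed triangle, and $2^{o(n^2)}$ linear $C_3^{(3)}$-free $3$-graphs.
\end{lemma}

\begin{proof}
Let $E$ be the set of all arcs on $[n]$, let $\FF$ be the family of digraphs with no directed triangle, and let the lists be the directed triangles.

In a member of $\FF$, let $u$ have minimum out-degree. If there is an arc $u\to v$, then no in-neighbour of $u$ is an out-neighbour of $v$, so $d^-(u)+d^+(u)\le d^-(u)+d^+(v)\le n$. If there is no such arc, then again $u$ meets at most $n$ arcs. Deleting $u$ and using induction, we may take $m=\binom{n+1}2$.

Let $\BB$ be a free packing. Two arcs of a directed triangle determine it, and no directed triangle takes its arcs from three different members of $\BB$. Hence the members of $\BB$ are the only directed triangles in their union, and this union determines $\BB$. By considering a random partition, we find $[n]=V_1\cup V_2\cup V_3$ such that at least $|\BB|/9$ members run $V_1\to V_2\to V_3\to V_1$. Their vertex sets form a linear $3$-graph. It is $C_3^{(3)}$-free, since the three vertices of degree two in a copy of $C_3^{(3)}$ would span a directed triangle with arcs from three different members. So $|\BB|=o(n^2)$ by Theorem~\ref{thm:RS}, and by~\eqref{eq:binom} there are $2^{o(n^2)}$ free packings.

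Lemma~\ref{lem:container} with $b=o(n^2)$, together with~\eqref{eq:binom}, now gives the first bound. For the second, orienting each hyperedge cyclically turns a linear $C_3^{(3)}$-free $3$-graph into a free packing, from which it can be recovered.
\end{proof}

\subsection{Encoding the hyperedges that contain a pair of large codegree}
The objects $P$, $H_0$ and $D$ below are taken from~\cite[Section~7]{BGM}, and the two lemmas adapt arguments given there. The new ingredient is $D'$.

Fix an integer $q\ge5$ and a $C_3^{(3)}$-free $3$-graph $H$ on $[n]$. Let $P$ be the graph of pairs of codegree at least $q$, and let $H_0$ be the set of hyperedges containing no pair of $P$. A pair of $P$ can be extended to a hyperedge while avoiding any three given vertices. This implies the following.
\begin{enumerate}[label=$(\ast)$]
\item\label{star} There is no triple $xyz$ whose pairs outside $P$ can be extended to hyperedges of $H$ by distinct vertices outside $\{x,y,z\}$.
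\end{enumerate}
In particular, $P$ is triangle-free. Call a pair $xy$ \emph{special} if $xa,ya\in P$ for some vertex $a$. In that case $xy\notin P$, and by~\ref{star} no hyperedge other than $xya$ can contain $xy$.

Define a digraph $D$ by letting $x\to y$ if $xy\notin P$ and there is a vertex $a$, called a \emph{witness}, with $ax\in P$ and $axy\in H$. By the preceding paragraph,
\begin{equation}\label{eq:special}
 \text{if $xa,ya\in P$ and $x\ne y$, then}\qquad x\to y\iff xya\in H\iff y\to x .
\end{equation}
Obtain $D'$ from $D$ by deleting, on each special pair, the arc from the larger vertex to the smaller.

\begin{lemma}\label{lem:decode}
The triple $(P,H_0,D')$ determines $H$.
\end{lemma}

\begin{proof}
By~\eqref{eq:special}, $P$ and $D'$ determine $D$, as well as the hyperedges containing two pairs of $P$. It remains to consider a triple $xyz$ whose only pair in $P$ is $xy$. We claim that $xyz\in H$ if and only if $x\to z$ and $y\to z$ in $D$. If $xyz\in H$, then $y$ and $x$ are witnesses for these arcs. Conversely, suppose that the arcs have witnesses $a$ and $b$ but $xyz\notin H$. Then $a,b\notin\{x,y,z\}$, and $a\ne b$ because $P$ is triangle-free. The hyperedges $axz$ and $byz$ now contradict~\ref{star}.
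\end{proof}

\begin{lemma}\label{lem:notriangle}
The digraph $D'$ has no directed triangle.
\end{lemma}

\begin{proof}
Suppose that $x\to y\to z\to x$ in $D$, with witnesses $a,b,c$ respectively. Thus $ax,by,cz\in P$ and $axy,byz,czx\in H$. As no pair of $xyz$ lies in $P$, the witnesses lie outside $\{x,y,z\}$. By~\ref{star} two of them coincide, and by cyclic symmetry we may assume that $a=b$. If $c\ne a$, then the triple $azx$ contradicts~\ref{star}: we have $ax\in P$, while $az$ is extended by $y$ and $zx$ by $c$. So $a=b=c$, and all three pairs of $xyz$ are special. One of the three arcs goes from a larger vertex to a smaller one, and that arc is not in $D'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}(c)}

\begin{proof}
The pairs of codegree at least $5$ in $H$ form a triangle-free graph, so $|H|\le4\binom n2$ by~\ref{A1}. Hence $|P|\le3|H|/q\le6n^2/q$. Given $\varepsilon>0$, by~\eqref{eq:binom} we can fix $q$ so large that there are at most $2^{\varepsilon n^2}$ possibilities for $P$. By~\ref{A2}, $H_0$ is a union of $3q$ linear $C_3^{(3)}$-free $3$-graphs, so by Lemma~\ref{lem:digraphs} it has $2^{o(n^2)}$ possibilities. By Lemmas~\ref{lem:digraphs} and~\ref{lem:notriangle}, $D'$ has at most $2^{\binom n2+o(n^2)}$ possibilities. Lemma~\ref{lem:decode} now gives
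\[
 \log_2\forb_3(n,C_3^{(3)})\le\binom n2+\varepsilon n^2+o(n^2),
\]
and $\varepsilon$ was arbitrary.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three parts of Theorem~\ref{thm:quant} cover all $r,k\ge3$. Combined with~\eqref{eq:lower}, each of them gives
\[
 \ex_r(n,C_k^{(r)})\le\log_2\forb_r(n,C_k^{(r)})\le\ex_r(n,C_k^{(r)})+o(n^{r-1}).
\]
Since $\ell\ge1$, \eqref{eq:lower} also shows that $\ex_r(n,C_k^{(r)})=\Omega(n^{r-1})$, and the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Proposition~\ref{prop:maximal} uses very little about cycles. Let $F$ be an $r$-graph without isolated vertices in which every hyperedge has at most $j$ vertices of degree greater than one, where $1\le j\le r$. Replacing pairs by $j$-sets and $rk$ by $|V(F)|+1$ in that proof gives
\[
 \forb_r(n,F)\le2^{\ex_r(n,F)+O(n^j\log n)}.
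\]
If no vertex lies in all hyperedges of $F$, then $\ex_r(n,F)\ge\binom{n-1}{r-1}$. If moreover $j\le r-2$, it follows that $\forb_r(n,F)=2^{(1+o(1))\ex_r(n,F)}$, whether or not the Tur\'an number of $F$ is known.

\end{document}
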